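\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\X{\mathbb{X}}
\def\HH{\mathcal{H}}
\def\A{\mathcal{A}}
\def\BB{\mathcal{B}}
\def\G{\mathcal{G}}
\def\OO{\mathcal{O}}
\def\ZZ{\mathcal{Z}}
\def\m{\mathbf{m}}
\def\p{\mathbf{p}}
\def\one{\mathbf{1}}
\def\ve{\varepsilon}
\def\dd{\mathrm{d}}
\def\Vol{\mathrm{Vol}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\title{The Hausdorff measure of spheres in Brownian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the area of a metric sphere in the Brownian sphere or the Brownian plane is a constant multiple of its Hausdorff measure for the gauge $r^3\log\log(1/r)$. Almost surely, this holds for all centers and all radii, and even for the level sets of the distance to an arbitrary compact set. In particular, the volume of the $r$-neighborhood of every compact set is continuously differentiable in $r>0$.
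\end{abstract}

\section{Introduction}

The Brownian sphere $(\m,D)$ is the random compact metric space that describes large uniform planar maps \cite{Uni,Mie}. It carries a volume measure $\Vol$, which is a constant multiple of the Hausdorff measure with gauge $r^4\log\log(1/r)$ by a theorem of Le Gall \cite{Haus}. Its noncompact counterpart is the Brownian plane \cite{plane}, which has a distinguished point $\rho$. In \cite{Area}, Le Gall defines the area $L^\infty_r$ of the sphere of radius $r$ around $\rho$ as the derivative in $r$ of the volume of the ball. He shows that $L^\infty$ is continuously differentiable and solves a stochastic differential equation of second order.

This definition of area involves a thin shell around the sphere. The question addressed here is whether the area can be read from the sphere alone, as a Hausdorff measure, and whether some centers or radii are exceptional. Let $\HH$ be the Hausdorff measure obtained by giving weight $h(\diam A)$ to a covering set $A$, where
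$$h(r)=r^3\log\log(1/r)$$
for small $r>0$, and $h(0)=0$. Let $\mathcal K$ be the space of nonempty compact subsets of $\m$, with the Hausdorff distance. For $K\in\mathcal K$, put
$$S(K,r):=\{y\in\m: D(K,y)=r\}.$$
Metric spheres correspond to $K=\{x\}$, and we then write $x$ in place of $K$.

\begin{theorem}
\label{main}
There is a deterministic constant $\kappa\in(0,\infty)$ such that, almost surely, the measures
$\A_{K,r}:=\kappa\,\HH(\,\cdot\cap S(K,r))$
have the following properties.

{\rm 1.} They are finite, and $(K,r)\mapsto\A_{K,r}$ is weakly continuous on $\mathcal K\times(0,\infty)$.

{\rm 2.} For every $K\in\mathcal K$ and every Borel set $E\subset\m\setminus K$,
$$\Vol(E)=\int_0^\infty\A_{K,r}(E)\,\dd r.$$

{\rm 3.} For every $K\in\mathcal K$, we have $\A_{K,r}\neq0$ whenever $0<r<\sup_yD(K,y)$.
\end{theorem}

Thus, outside a single null set, the identity
$$\frac{\dd}{\dd r}\,\Vol(\{y:D(K,y)\leq r\})=\kappa\,\HH(S(K,r))$$
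holds for all $K$ and all $r>0$, and every level set in part 3 has Hausdorff dimension exactly $3$. The Euclidean analog is false: if $K$ consists of two opposite sides of a square, the derivative on the left has a jump. We characterize $\kappa$ by an exponential tail in Proposition \ref{expo}, but we do not know its numerical value.

\begin{theorem}
\label{mainplane}
Theorem \ref{main} also holds in the Brownian plane, with the same constant $\kappa$. In particular, almost surely,
$$L^\infty_r=\kappa\,\HH(S(\rho,r))\quad\hbox{for every }r>0.$$
\end{theorem}

To our knowledge, the sharpest earlier information on the Hausdorff measure of spheres was their dimension for a fixed center and a fixed radius. Gwynne \cite{Gw} and Gwynne, Pfeffer and Sheffield \cite{GPS} found the value $d_\gamma-1$ in $\gamma$-Liouville quantum gravity, which is $3$ in the Brownian case. Exact Hausdorff measures valid at all levels were obtained by Perkins \cite{Per} for the level sets of linear Brownian motion, and by Duhalde \cite{Duh} for those of the Brownian tree. See also \cite{Zhan} for a recent identification of the natural length of SLE with a Hausdorff measure.

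Let us describe the proof. We start from the idea on which \cite{Area} is built: areas of spheres are local times of Brownian motion indexed by the Brownian tree, read from the extreme label. As functions of the level, these local times are one order smoother than ordinary Brownian local times (see also \cite{Sug,BMJ,CM}). We do not need the stochastic differential equation of \cite{Area}, but we need this smoothness for parts of the tree. We express it by saying that the Fourier transform of the local time decays like $|\xi|^{-2}$, and is therefore integrable. Up to a small error, this remains true if one keeps only the points having a prescribed local property. It follows that a local property which is rare for the volume measure is rare on \emph{every} sphere around a typical point (Lemma \ref{transfer}).

As in \cite{Haus}, density theorems then reduce the problem to a tail estimate, here for the area of the part of a sphere that lies in a small ball. This quantity involves distances from two points, and the labels only encode one of them. We compare it with the volume of a larger ball by showing that the subtrees met by the ball form a stopping set for a Poisson process.

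Finally, the confluence theorem of Miller and Qian \cite{MQ} allows us to write the distance to any compact set, locally, as a finite minimum of shifted distances to typical points. We have no control on the shifts, so it is essential to have treated all radii first.

Section \ref{prelim} collects known facts and constructs the local time measures. The tail estimate is proved in Section \ref{sec:graft}, and spheres around a typical point are treated in Section \ref{sec:levels}. Section \ref{sec:general} contains the proofs of Theorems \ref{main} and \ref{mainplane}.

\section{Preliminaries}
\label{prelim}

\subsection{Labeled trees}

We write $[s,s']$ for the interval between $s$ and $s'$, whatever their order. A labeled tree is a pair $(\zeta,Z)$ of continuous real functions on a closed interval, such that $Z_s=Z_{s'}$ whenever
$$d_\zeta(s,s'):=\zeta_s+\zeta_{s'}-2\min_{[s,s']}\zeta$$
vanishes. The pseudo-metric $d_\zeta$ defines a real tree, and $Z$ gives a label to each of its points. We use two distributions. Under both, given $\zeta$, the increments of $Z$ form a centered Gaussian process, and $Z_s-Z_{s'}$ has variance $d_\zeta(s,s')$.

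Under the Brownian snake excursion measure $\N_x$, the time interval is $[0,\sigma]$, $Z_0=x$, and $\zeta$ follows It\^o's measure of positive excursions, with $\N_x(\sup\zeta>t)=1/(2t)$. We let $\OO$ be the occupation measure of $Z$ and $\G=\min Z$. By \cite[Chapter VI]{Zurich},
\begin{equation}
\label{hit}
\N_x(\G<y)=\frac{3}{2(x-y)^2},\qquad y<x.
\end{equation}
Under the probability measure $\P$, the time interval is $\R$, $\zeta$ is a two-sided Brownian motion, and $\zeta_0=Z_0=0$. The pair $(\zeta,Z)$ then has stationary increments, and its law is unchanged if times, heights and labels are multiplied by $\lambda^4$, $\lambda^2$ and $\lambda$.

Given a time $s$ and $t\geq0$ (with $t\leq\zeta_s$ under $\N_x$), let $I_t(s)$ be the closed interval between the nearest times on each side of $s$ where $\zeta=\zeta_s-t$. Its endpoints have the same label, which we denote by $Z_s+Y_t(s)$. We will use the following classical decompositions, see \cite[Chapters III--V]{Zurich} and \cite[Section 2]{LGW}.
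\begin{itemize}
\item[(T1)] Under $\P$, the labels $Y_t=Y_t(0)$ along the ancestral line of $0$, called the spine, form a Brownian motion. Given $Y$, the subtrees grafted on the two sides of the spine form independent Poisson processes with intensity $2\,\dd t\,\N_{Y_t}$.
\item[(T2)] Under $\N_0(\dd\omega)\one_{[0,\sigma]}(s)\dd s$, the height $\zeta_s$ follows Lebesgue measure. Given $\zeta_s=t$, the pair $(\zeta_{s+\cdot}-\zeta_s,Z_{s+\cdot}-Z_s)$ has the law of $(\zeta,Z)$ restricted to $I_t(0)$ under $\P$.
\item[(T3)] Under $\N_x(\dd\omega)\one_{\{0<s_1<\cdots<s_k<\sigma\}}\dd s_1\cdots\dd s_k$, the tree spanned by the root and $s_1,\ldots,s_k$ follows $2^{k-1}$ times Lebesgue measure on the edge lengths, for each planted binary plane shape. Its labels are Brownian. Given this labeled tree, the subtrees grafted on it form a Poisson process with intensity $2\,\dd u\,\N_{z(u)}$, where $u$ parametrizes its contour by length and $z(u)$ is the label at $u$.
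\end{itemize}

\subsection{The Brownian sphere and the Brownian plane}

A chain is a finite sequence of consecutive steps between times. A \emph{tree step} from $s$ to $s'$ is allowed when $d_\zeta(s,s')=0$, and costs nothing. A \emph{label step} is always allowed, and costs $Z_s+Z_{s'}-2\min_{[s,s']}Z$. Under $\N_0$, a label step may also use the other arc of the circle obtained by identifying $0$ and $\sigma$. Let $D(s,s')$ be the infimum of the costs of chains from $s$ to $s'$. Then
\begin{equation}
\label{Dbound}
|Z_s-Z_{s'}|\leq D(s,s')\leq 2\osc_{[s,s']}Z,
\end{equation}
where $\osc$ is the maximum minus the minimum. Let $\p$ be the projection onto the quotient by $\{D=0\}$, and let $\Vol$ be the image of Lebesgue measure. The quotient is the Brownian sphere $\m$ under $\N_0$. Under $\P$ it is the Brownian plane pointed at $\rho=\p(0)$ (Pitman's transform turns our coding into that of \cite{plane}). We write $B(\cdot,r)$ for open balls, both in the quotient and in the time interval. Since $h(\lambda r)\sim\lambda^3h(r)$ as $r\to0$, the conclusions of Theorem \ref{main} are invariant under scaling. It is therefore enough to prove them under $\N_0$.

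The metric is local in the following sense.
\begin{itemize}
\item[(L)] Let $u\in I_t(s)$, and let $z$ be the label of the endpoints of $I_t(s)$. A chain from $u$ of cost less than $Z_u-z$ only uses times and arcs contained in $I_t(s)$.
\end{itemize}
Indeed, a tree step can leave $I_t(s)$ only from an endpoint, and a label step from $v$ whose arc contains an endpoint costs at least $Z_v-z$. By (L) and (T2), a small ball around $\rho$ in the plane can be identified, with its distances and volume, with a small ball around a $\Vol$-typical point of $\m$.

A second link between the two spaces comes from looking at a labeled tree from its minimum. The description in \cite[Theorem 2.1 and Section 3.2]{CLG}, used as in \cite[Section 2.2]{Area}, gives the following.
\begin{itemize}
\item[(M)] There are positive random variables $V_d$, $d>0$, which increase as $d\uparrow\infty$ to the volume of the unit ball of the Brownian plane, such that $\OO([\G,\G+1])$ has the law of $V_d$ under $\N_x(\cdot\mid\G=x-d)$.
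\end{itemize}

Under $\N_0$, let $s_*$ be the time of the minimum of $Z$, and $x_*=\p(s_*)$. Then $D(x_*,\p(s))=Z_s-\G$. Moreover $x_*$ is distributed as a point sampled from the normalized volume measure \cite{Geo}. The following facts hold $\N_0$ a.e.
\begin{itemize}
\item[(S1)] The space $\m$ is geodesic and homeomorphic to the two-sphere \cite{LGPa}. The measure $\Vol$ has full support. For each $\alpha>0$, $\sup_x\Vol(B(x,r))\leq r^{4-\alpha}$ for small $r$ \cite[Corollary 6.2]{Geo}.
\item[(S2)] Each geodesic to $x_*$ is obtained by moving from some time $s$ towards $s_*$ and projecting the first hitting times of the labels below $Z_s$. An interior point of such a geodesic is joined to $x_*$ by a unique geodesic \cite[Section 7]{Geo}.
\item[(S3)] No time in $(0,\sigma)$ is a one-sided local minimum of both $\zeta$ and $Z$, whether on the same side or not \cite[Lemma 3.2]{LGPa}.
\item[(S4)] For $\Vol$-a.e.\ $x$ and every $R>0$, there is $r>0$ such that all geodesics from $B(x,r)$ to $\m\setminus B(x,R)$ have a common point \cite{AKM}.
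\item[(S5)] Any two points are joined by finitely many geodesics. If geodesics $\gamma_n$ converge to a geodesic $\gamma$ in the Hausdorff distance, each interior point of $\gamma$ lies on $\gamma_n$ for all large $n$ \cite{MQ}.
\end{itemize}

\subsection{Local time measures}

The Fourier approach in the next proof goes back to \cite{BMJ}, where it is applied to the total local time.

\begin{lemma}
\label{loctime}
$\P$ a.s.\ and $\N_0$ a.e., there are atomless Radon measures $\mu_a$, $a\in\R$, on the time interval, such that $\mu_a$ is supported on $\{Z=a\}$, the map $a\mapsto\mu_a$ is vaguely continuous, and $\int\mu_a\,\dd a$ is Lebesgue measure. For every $\alpha>0$, all sufficiently short subintervals $I$ of a given compact interval satisfy
\begin{align}
\osc_IZ&\leq|I|^{1/4}\log(1/|I|),\label{osc}\\
|\mu_a(I)-\mu_b(I)|&\leq|I|^{5/8-\alpha}\,|a-b|^{1/2}\quad\hbox{for all }a,b\in\R.\label{holder}
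\end{align}
\end{lemma}

\begin{proof}
By (T2), it suffices to argue under $\P$. We have $\|Z_s-Z_{s'}\|_p\leq Cp^{3/4}|s-s'|^{1/4}$ for $p\geq2$, and \eqref{osc} follows by dyadic chaining. Put
$$\Phi(\xi)=\int_0^1e^{\mathrm{i}\xi Z_s}\,\dd s,\qquad Q(\xi)=\int_0^1\!\!\int_0^1e^{-\xi^2d_\zeta(s,s')/2}\,\dd s\,\dd s'.$$
We claim that $\E[|\Phi(\xi)|^p\mid\zeta]\leq C_p\,Q(\xi)^{p/2}$. Condition on $\zeta$ and root the tree at time $0$. For $1\leq j,k\leq n$, let $t_j=d_\zeta(0,j/n)$, and let $t_{jk}$ be the length of the common part of the branches leading to $j/n$ and $k/n$. Let $Z^j(t)$ be the label at distance $t\wedge t_j$ from the root on the $j$-th branch. Then
$$W_t=\frac1n\sum_{j=1}^n\exp\Big(\mathrm{i}\xi Z^j(t)-\frac{\xi^2}{2}(t_j-t)_+\Big)$$
is a martingale whose final value is a Riemann sum for $\Phi(\xi)$, and
$$|W_0|^2+\langle W,\overline W\rangle_\infty\leq\frac1{n^2}\sum_{j,k}e^{-\xi^2(t_j+t_k)/2}\Big(1+\int_0^{t_{jk}}\xi^2e^{\xi^2t}\,\dd t\Big)=\frac1{n^2}\sum_{j,k}e^{-\xi^2d_\zeta(j/n,k/n)/2}.$$
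The Burkholder--Davis--Gundy inequality gives the claim as $n\to\infty$.

By Pitman's theorem, $t\mapsto d_\zeta(s,s+t)$ is a three-dimensional Bessel process $R$. The variable $\int_0^\infty e^{-R_t/2}\dd t$ has moments of all orders, by Kac's formula. Scaling and Minkowski's inequality now give $\|Q(\xi)\|_{p/2}\leq C_p\,\xi^{-4}$, and so $\|\Phi(\xi)\|_p\leq C_p(1+\xi^2)^{-1}$.

By Fourier inversion, the occupation measure of $Z$ on $[0,1]$ has a density whose $\frac12$-H\"older constant has moments of all orders. For the density $f_I$ associated with an interval $I$, scaling multiplies this constant by $|I|^{5/8}$. The Borel--Cantelli lemma yields the bound \eqref{holder} for $f_I$ when $I$ is dyadic. Since $f_I$ vanishes outside $Z(I)$, we also get $\sup f_I\to0$ as $|I|\to0$, locally uniformly. The additive functions $I\mapsto f_I(a)$ thus extend to measures $\mu_a$ with the stated properties. A dyadic decomposition gives \eqref{holder} for general intervals.
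\end{proof}

Mytnik and Perkins \cite{MP} proved that the local time of one-dimensional super-Brownian motion started at $\delta_0$ is positive in the interior of its range. This process is built from a Poisson measure with intensity $\N_0$, and with positive probability exactly one atom reaches a given nonzero level. Hence, $\N_0$ a.e.,
\begin{equation}
\label{positive}
\mu_a([0,\sigma])>0\quad\hbox{for every }a\in(\min Z,\max Z)\setminus\{Z_0\}.
\end{equation}

The quantity that governs the Hausdorff measure is
$$M_r(s):=\sup\{\mu_{Z_s}(A):A\hbox{ closed},\ s\in A,\ \diam_DA\leq r\}.$$
It depends on $s$ only through $\p(s)$. Under $\P$, $M_r(0)$ has the law of $r^3M_1(0)$.

\begin{lemma}
\label{stable}
$\N_0$ a.e., for every $\delta\in(0,1)$ and all small enough $r$, the condition $|s-s'|\leq r^5$ implies
$$M_{(1+\delta)r}(s')\geq M_r(s)-r^3.$$
\end{lemma}

\begin{proof}
Take $\alpha=1/100$, and divide $[0,\sigma]$ into intervals with lengths between $r^{4+\alpha}$ and $2r^{4+\alpha}$. Let $A$ be as in the definition of $M_r(s)$. Let $A'$ consist of $s'$ and of the closed intervals that meet $A$. By \eqref{Dbound} and \eqref{osc}, for small $r$ we have $\diam_DA'\leq(1+\delta)r$ and $|Z_s-Z_{s'}|\leq r^{6/5}$. By (S1), at most $r^{-2\alpha}$ intervals are used. So \eqref{holder} gives
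$$|\mu_{Z_s}(A')-\mu_{Z_{s'}}(A')|\leq r^{-2\alpha}\,r^{5/2-4\alpha}\,r^{3/5}\leq r^3.\qedhere$$
\end{proof}

\section{The grafting argument}
\label{sec:graft}

We begin with the effect of grafting on distances. Consider a labeled tree indexed by $\R$, with labels unbounded below in both time directions. At a time $u$, insert an excursion with root label $Z_u$ and minimal label $m$. Let $J$ be the new time interval, and let $Z'$ and $D'$ be the new labels and pseudo-metric. We identify old times with times outside the interior of $J$; the time $u$ corresponds to both endpoints of $J$, which are joined by a tree step. For $y\leq Z_u$, let $u(y)$ be the first old time in $[u,\infty)$ with label $y$.

\begin{lemma}
\label{insert}
Let $s$ and $s'$ be old times.

{\rm 1.} We have $D(s,s')\leq D'(s,s')$, and $D(s,u(Z'_v\wedge Z_u))\leq D'(s,v)$ for every $v\in J$.

{\rm 2.} We have $D'(s,s')\leq D(s,s')+2(Z_u-m)$.

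{\rm 3.} If $D'(s,J)\geq1$, the ball $B(s,1)$ is the same for $D$ and $D'$.

{\rm 4.} If $m\leq y\leq Z_u$, then $D'(u(y),J)=0$.
\end{lemma}

\begin{proof}
1. Let $\pi$ fix the old times and send $v\in J$ to $u(Z'_v\wedge Z_u)$. It suffices to check that $D(\pi v,\pi v')$ is at most the cost of any step from $v$ to $v'$ in the new tree. This is clear for tree steps, and for label steps with both ends in $J$ or both ends outside $J$. Suppose that $v$ is to the left of $J$ and $v'\in J$. Put $y=Z'_{v'}\wedge Z_u$ and $m'=\min_{[v,u]}Z$. Then
$$D(v,u(y))\leq Z_v+y-2(m'\wedge y)\leq Z_v+Z'_{v'}-2(m'\wedge Z'_{v'}),$$
which is at most the cost of the step. The case where $v$ is to the right of $J$ is symmetric, because $u(y)$ is at $D$-distance $0$ from the last time before $u$ with label $y$.

2. Take a chain from $s$ to $s'$ in the old tree. The only steps whose cost changes are label steps that pass over $u$ and have minimum greater than $m$. If there are any, let $v$ be the start of the first one and $v'$ the end of the last one. The old cost between $v$ and $v'$ is at least $Z_v+Z_{v'}-2Z_u$. In the new tree, a single step from $v$ to $v'$ costs at most $Z_v+Z_{v'}-2m$.

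3. One inclusion follows from part 1. For the other, take an old chain from $s$ of cost less than $1$, and suppose that some step changes cost. Let the first such step start at $v$ and have minimum $m'>m$. In the new tree, $J$ can be reached from $v$ at cost $Z_v-m'$, which is at most the old cost of this step. This contradicts $D'(s,J)\geq1$.

4. Use a label step to the last time in $J$ with label $y$.
\end{proof}

The next bound uses the method of moments applied to volumes of balls in \cite{Haus}. Let
$$G(x,y)=\tfrac27\,(x\wedge y)^4(x\vee y)^{-3}$$
be the Green function of Brownian motion on $(0,\infty)$ killed at rate $6/x^2$.

\begin{lemma}
\label{moments}
There are constants $C_0,\theta_0>0$ such that, for every bounded probability density $\varphi$ on $[0,4]$, every $x>0$ and every $\theta\in(0,\theta_0]$,
$$\N_x\big(e^{\theta\OO(\varphi)}-1\,;\,\G>0\big)\leq C_0\,\theta\,(1+x)^{-3}.$$
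Moreover, $\E[e^{\theta\Vol(B(0,1))}]<\infty$ for some $\theta>0$.
\end{lemma}

\begin{proof}
Let $g_k(x)=\N_x(\OO(\varphi)^k;\G>0)/k!$. Apply (T3). By \eqref{hit}, the requirement that no grafted subtree reaches $0$ amounts to killing at rate $6/z^2$ along the spanned tree. Splitting this tree at its first branch point gives
$$g_1=G\varphi,\qquad g_k=2\sum_{j=1}^{k-1}G(g_jg_{k-j})\quad(k\geq2).$$
For $w(x)=(1+x)^{-3}$, the formula for $G$ shows that $G\varphi\leq Cw$ and $G(w^2)\leq Cw$. By induction, $g_k$ is at most $2^{k-1}C^{2k-1}w$ times the $(k-1)$-th Catalan number. Summing over $k$ proves the first assertion.

Take $\varphi=\frac12\one_{[0,2]}$ and $x>1$. The event $\{0<\G<1\}$ has $\N_x$-measure at least $3x^{-3}$, and on this event $\OO([\G,\G+1])\leq2\OO(\varphi)$. By (M), the mean of $\exp(\theta_0V_{x-1}/2)$ is bounded in $x$. Let $x\to\infty$.
\end{proof}

\begin{proposition}
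\label{expo}
The number $\theta_c:=\sup\{\theta\geq 0:\E[e^{\theta M_1(0)}]<\infty\}$ is positive and finite.
\end{proposition}

From now on we set $\kappa:=1/\theta_c$.

\begin{proof}
\emph{Step 1: comparison of two intensities.} Choose $v_0>0$ such that $V_1\geq v_0$ with probability at least $1/2$, and consider the set of excursions
$$\BB=\{-3<\G<-2,\ \OO((-\infty,-1])\geq v_0\}.$$
By \eqref{hit} and (M), $\N_x(\BB)\geq(x+3)^{-3}$ for $x>-1$. Fix $\ve\in(0,1)$ and $0<\theta\leq\theta_0\wedge(2C_0)^{-1}$. Put
$$\Lambda=\frac1{2\ve}\,\OO([-\ve,\ve]),\qquad f=\theta\Lambda-2C_0\theta\,\one_\BB.$$
Lemma \ref{moments}, with labels shifted by $3$, gives
\begin{equation}
\label{compare}
\N_x(e^{\theta\Lambda}-1;\G>-3)\leq(1-e^{-2C_0\theta})\,\N_x(\BB),\qquad x>-1.
\end{equation}

\emph{Step 2: a finite Poisson process.} Fix $t,\lambda>0$ and $\ve'\in(0,v_0)$. Under $\P$, put Poisson marks at rate $\lambda$ on $I_t(0)\cap\{Z<-2\}$. The trunk is the finite tree spanned by the marks and by the initial segment of length $t$ of the spine. Apply (T1), and then (T3) to each marked subtree of the spine. Given the labeled trunk, the subtrees grafted on it within $I_t(0)$ form a Poisson process with intensity
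$$2\,\dd u\;e^{-\lambda\OO((-\infty,-2))}\,\N_{z(u)}(\dd\omega),$$
where the exponential factor is the probability of carrying no mark.

Let $\X$ be the set of pairs $(u,\omega)$ such that $\G(\omega)>-3$ and $\sigma(\omega)>\ve'$. Let $\eta$ be the restriction of the Poisson process to $\X$, and condition on the trunk and on the tree that remains when $\eta$ is removed. The process $\eta$ is Poisson with the finite intensity
$$\nu(\dd u,\dd\omega)=2\,\one_\X\,\dd u\;e^{-\lambda\OO((-\infty,-2))}\,\N_{z(u)}(\dd\omega).$$
The exponential factor would affect the excursions in $\BB$, whose minimum is below $-2$. To remove this effect, we replace the threshold $-2$ in the definition of the marks by $-5/2$, and we replace the condition $-3<\G<-2$ in the definition of $\BB$ by $-5/2<\G<-2$. Since $\N_x(-5/2<\G<-2)\geq\frac32(x+3)^{-3}$, the bound $\N_x(\BB)\geq(x+3)^{-3}$ and \eqref{compare} still hold if $v_0$ is chosen so that $V_1\geq v_0$ with probability at least $2/3$. We keep these choices for the rest of the proof. The density of $\nu$ with respect to $2\,\one_\X\,\dd u\,\N_{z(u)}$ is then at most $1$, and equals $1$ on $\BB$.

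For a finite set $\psi\subset\X$, let $B_\psi$ be the ball $B(0,1)$ in the tree obtained by grafting $\psi$ in place of $\eta$. We disregard coincidences between grafting positions, which have measure zero. Let $\Theta(\psi)$ be the set of elements of $\psi$ whose time interval meets $B_\psi$, and put
$$\ZZ(\psi)=\{e\in\X:e\in\Theta(\psi\cup\{e\})\}.$$

\emph{Step 3: the stopping set property.} For disjoint finite sets $\psi$ and $\chi$,
\begin{equation}
\label{stop}
\Theta(\psi\cup\chi)=\psi\quad\Longleftrightarrow\quad\Theta(\psi)=\psi\ \hbox{ and }\ \chi\cap\ZZ(\psi)=\varnothing.
\end{equation}
Indeed, if the left side holds, Lemma \ref{insert}.3 allows us to remove the elements of $\chi$ in any order without changing the ball. This gives the right side. If the right side holds, Lemma \ref{insert}.1 shows that $B_{\psi\cup\chi}$ meets no element of $\chi$, and then $B_{\psi\cup\chi}=B_\psi$ by Lemma \ref{insert}.3.

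We now use the usual change of intensity for stopping sets, see e.g.\ \cite{Zuy}. By \eqref{stop} and the multivariate Mecke formula, for every $g\geq0$, the conditional mean of $g(\Theta(\eta))$ is
\begin{equation}
\label{mecke}
\sum_{k\geq0}\frac1{k!}\int\nu^{\otimes k}(\dd\psi)\,g(\psi)\,\one_{\{\Theta(\psi)=\psi\}}\,e^{-\nu(\ZZ(\psi))}.
\end{equation}
The measure $\nu'=e^f\nu$ is finite by Lemma \ref{moments}. We claim that $\nu'(\ZZ(\psi))\leq\nu(\ZZ(\psi))$.

Let $U$ be the set of positions $u$ such that $u(y)\in B_\psi$ for some $y\leq z(u)$. Such a $y$ exceeds $-1$ by \eqref{Dbound}, so $z(u)>-1$ on $U$. By Lemma \ref{insert}.1, every element of $\ZZ(\psi)$ has its position in $U$. By parts 3 and 4 of the same lemma, $\ZZ(\psi)$ contains every $(u,\omega)$ with $u\in U$ and $\omega\in\BB$. Since $e^f-1\leq e^{\theta\Lambda}-1-(1-e^{-2C_0\theta})\one_\BB$, we get
$$\int_{\ZZ(\psi)}(e^f-1)\,\dd\nu\leq2\int_U\Big(\N_{z(u)}(e^{\theta\Lambda}-1;\G>-3)-(1-e^{-2C_0\theta})\,\N_{z(u)}(\BB)\Big)\dd u,$$
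and \eqref{compare} proves the claim.

Take $g(\psi)=\exp\sum_{e\in\psi}f(e)$ in \eqref{mecke}. By the claim, the result is at most the expression \eqref{mecke} with $\nu'$ in place of $\nu$ and $g=1$, which equals $1$. Thus
\begin{equation}
\label{super}
\E\Big[\exp\sum_{e\in\Theta(\eta)}f(e)\Big]\leq1.
\end{equation}

\emph{Step 4: proof that $\theta_c>0$.} If an excursion in $\BB$ meets $B(0,1)$, a single label step shows that all its times with label at most $-1$ lie in $B(0,7)$. Hence $\Theta(\eta)$ contains at most $\Vol(B(0,7))/v_0$ such excursions.

Insert this bound in \eqref{super}, and let successively $\ve'\to0$, $\lambda\to\infty$ and $t\to\infty$. The grafted subtrees cover almost all of $I_t(0)$ and carry no marks. By uniform continuity of $Z$ on $I_t(0)$, with probability tending to $1$ as $\lambda\to\infty$, all those that contain a label above $-1$ satisfy $\G>-3$. Fatou's lemma gives
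$$\E\Big[\exp\Big(\frac{\theta}{2\ve}\int_{-\ve}^{\ve}\mu_a(B(0,1))\,\dd a-\frac{2C_0\theta}{v_0}\,\Vol(B(0,7))\Big)\Big]\leq1.$$
As $B(0,1)$ is open, letting $\ve\to0$ replaces the average by $\mu_0(B(0,1))$. By the Cauchy--Schwarz inequality,
$$\E\big[e^{\theta\mu_0(B(0,1))/2}\big]^2\leq\E\big[e^{2C_0\theta\Vol(B(0,7))/v_0}\big].$$
The right side is finite for small $\theta$, by Lemma \ref{moments} and scaling. Since $M_{1/2}(0)\leq\mu_0(B(0,1))$, we get $\theta_c>0$.

\emph{Step 5: proof that $\theta_c<\infty$.} Let $\ell$ be the total mass of $\mu_0$ for an excursion. For $0<|x|<1/4$,
$$\N_x(\ell;\G>-\tfrac12)=G(x+\tfrac12,\tfrac12)\geq c>0.$$
To see this, let $\varphi$ approach a Dirac mass in the formula for $g_1$. The variables involved are bounded in $L^2$, by the bound on $g_2$, and vanish outside a fixed set of finite measure.

If $Z>-1/2$ on $I_t(0)$, the zeros of $Z$ in this interval form a set of diameter at most $1$, and so $M_1(0)\geq\mu_0(I_t(0))$. For $0<|x|<1/4$, \eqref{hit} gives $\N_x(\one_{\{\G>-1/2\}}e^{\theta\ell}-1)\geq c\theta-24$. By (T1), for every $\theta>0$,
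$$\E[e^{\theta M_1(0)}]\geq\P\Big(\sup_{[0,t]}|Y|<\tfrac14\Big)\,e^{4t(c\theta-24)}.$$
The probability decays at a fixed exponential rate. For large $\theta$, the right side therefore tends to infinity with $t$.
\end{proof}

For every integer $N\geq1$, put $r_N=2^{-N}$ and $R_N=r_N^{0.99}$.

\begin{lemma}
\label{scales}
{\rm 1.} If $c>\kappa$, then $\sum_N\P(M_r(0)>c\,h(r)\hbox{ for some }r\in[r_N,4r_N])<\infty$.

{\rm 2.} If $0<c<\kappa$, then $\P(M_r(0)\leq c\,h(r)\hbox{ for all }r\in[r_N,R_N])\leq N^{-10}$ for infinitely many $N$.
\end{lemma}

\begin{proof}
1. Fix $c'\in(\kappa,c)$ and $\theta\in(1/c',\theta_c)$. Use monotonicity in $r$ on a sufficiently fine geometric subdivision of $[r_N,4r_N]$. For large $N$, the probability is at most $C\,\P(M_1(0)>c'\log N)\leq C'N^{-\theta c'}$.

2. Choose $\delta>0$, $c'$ and $\gamma$ such that $c(1+\delta)^3<c'<\kappa$ and $c'/\kappa<\gamma<1$. Since $\gamma/c'>\theta_c$, we have $\P(M_1(0)>c'\log N)\geq N^{-\gamma}$ for infinitely many $N$. Take such an $N$, large. Put $n=\lfloor N/(\log N)^2\rfloor$ and $\rho_j=N^{24j}r_N$ for $0\leq j\leq n$, so that $(1+\delta)\rho_n\leq R_N$.

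Let $T_0=0$, and let $T_{j+1}$ be the first return of $Y$ to $0$ after its first visit to $-3\rho_j$ following $T_j$. Let $M^{(j)}$ be the value of $M_{\rho_j}(0)$ in the tree obtained by removing $I_{T_j}(0)$. By (T1), this tree has law $\P$. By (L), $M^{(j)}$ depends only on the spine between $T_j$ and $T_{j+1}$ and on the subtrees grafted there. The variables $\rho_j^{-3}M^{(j)}$ are thus independent copies of $M_1(0)$. One of them exceeds $c'\log N$, except with probability at most $\exp(-nN^{-\gamma})$.

Let $m_j=-\min_{I_{T_j}(0)}Z$. The time $0$ is within distance $2m_j$ of the endpoints of $I_{T_j}(0)$, so Lemma \ref{insert}.2 gives $M_{\rho_j+4m_j}(0)\geq M^{(j)}$. We have $m_0=0$. For $j\geq1$, we have $\P(T_j>t)\leq C\rho_{j-1}/\sqrt t$. Also $\P(\min_{I_t(0)}Z<-y)\leq Ct/y^2$, by Doob's inequality and \eqref{hit}. The choice $t=N^{-12}\rho_j^2$ yields $\P(4m_j>\delta\rho_j)\leq C_\delta N^{-12}$.

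Outside an event of probability at most $N^{-10}$, some $r=(1+\delta)\rho_j$ therefore satisfies $M_r(0)>c'\rho_j^3\log N>c\,h(r)$.
\end{proof}

\section{From typical points to all radii}
\label{sec:levels}

A property of a time $s$ is called \emph{$N$-local} if it is a measurable property of the closed ball of radius $4R_N$ around $s$, equipped with its center, the pseudo-metric $D$ and the measure $\mu_{Z_s}$.

\begin{lemma}
\label{transfer}
For each $N$, let an $N$-local property be given, and let $p_N$ be the probability under $\P$ that the time $0$ has it. Fix $H>1$. Under $\N_0$, let $F_N$ be the union of the closed dyadic intervals of length $r_N^5$ in which every time $s$ has the property and satisfies $1/H\leq\zeta_s\leq H$. If $0\leq w_N\leq N^5$ and $\sum w_Np_N<\infty$, then
$$\sum_Nw_N\,\sup_{a\in\R}\mu_a(F_N)<\infty,\qquad\N_0\hbox{ a.e.}$$
\end{lemma}

\begin{proof}
Take $N$ large, and write $r=r_N$, $t=r^{1.9}$, $q=3r^{1.8}$, $\tau=r^5$ and $\ve=r^{3/2}$. Say that $s$ is exposed if $\max_{I_t(s)}\zeta>\zeta_s+r^{1.8}$, or if $Y_\cdot(s)$ does not reach $-20R_N$ by time $t$. Under $\P$, the time $0$ is exposed with probability at most $2r^{0.1}+CR_N/\sqrt t\leq Cr^{0.04}$.

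Let $\chi_0(s)$ be the indicator that $s$ is exposed or has the given property. By (L), $\chi_0(s)$ is a function of the increments of $(\zeta,Z)$ on $I_t(s)$, and this function is the same under $\P$ and $\N_0$. Its mean under $\P$ is some $p\leq p_N+Cr^{0.04}$. Given $\zeta$, the variable $\chi_0(s)$ depends only on label increments within $d_\zeta$-distance $q$ of $s$, since it equals $1$ when the subtree is too high. Put
$$\chi(s)=\chi_0(s)\,\one_{\{1/H\leq\zeta_s\leq H\}},\qquad\Phi_N(\xi)=\int_0^\sigma\chi(s)\,e^{\mathrm{i}\xi Z_s}\,\dd s.$$

Condition on $\zeta$, and suppose that $d_\zeta(s,s')>2q$. Consider the part of the tree path from $s$ to $s'$ that is at distance more than $q$ from both ends. The label increment along this part is independent of the increments within distance $q$ of $s$ or $s'$. Hence
$$\N_0(|\Phi_N(\xi)|^2)\leq\N_0\Big(\int_0^\sigma\!\!\int_0^\sigma\chi(s)\chi(s')\,e^{-\xi^2(d_\zeta(s,s')-2q)_+/2}\,\dd s\,\dd s'\Big).$$
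Apply (T3) with $k=2$. The three edges have length at most $H$, and $d_\zeta(s,s')=l+l'$, where $l$ and $l'$ are the lengths of the edges ending at $s$ and $s'$. If $l,l'>t$, the variables $\chi_0(s)$ and $\chi_0(s')$ are independent with mean $p$. Otherwise we bound their product by $1$. Since $(l+l'-2q)_+\geq(l-2q)_++(l'-2q)_+$, we obtain
$$\N_0(|\Phi_N(\xi)|^2)\leq4H\big(p^2E(\xi)^2+2tE(\xi)\big),$$
where
$$E(\xi):=\int_0^He^{-\xi^2(l-2q)_+/2}\,\dd l\leq2q+\frac{C}{1+\xi^2}.$$
Therefore
\begin{equation}
\label{fourier}
\|\Phi_N(\xi)\|_{L^2(\N_0)}\leq C\Big(\frac p{1+\xi^2}+\frac{\sqrt q}{1+|\xi|}+q\Big).
\end{equation}

Let $\varphi$ be a smooth probability density supported on $[-1,1]$, and $\varphi_\ve=\ve^{-1}\varphi(\cdot/\ve)$. By Fourier inversion,
$$W_N:=\sup_a\int_0^\sigma\chi(s)\,\varphi_\ve(Z_s-a)\,\dd s\leq\int_\R|\Phi_N(\xi)|\,|\widehat\varphi(\ve\xi)|\,\dd\xi.$$
By \eqref{fourier}, the $L^2$ norm of $W_N$ is at most
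$$C\big(p+\sqrt q\,\log(1/\ve)+q/\ve\big)\leq C'(p_N+r_N^{0.04}).$$
It follows that $\sum w_NW_N<\infty$ a.e.

It remains to remove the smoothing. Put $o=\tau^{1/4}\log(1/\tau)$, and let $F\subset[0,\sigma]$ be a union of dyadic intervals of length $\tau$. By \eqref{osc}, for large $N$, those that meet $\{Z=a\}$ are contained in $\{|Z-a|\leq o\}$. Their number is thus at most
\begin{equation}
\label{count}
\frac1\tau\int_{a-o}^{a+o}\mu_b(F)\,\dd b\leq\frac{2o}\tau\,\sup_b\mu_b(F).
\end{equation}
Since $\sup_b\mu_b([0,\sigma])<\infty$, \eqref{count} and \eqref{holder} with $\alpha=1/100$ show that, for $|a-b|\leq\ve$,
$$|\mu_a(F_N)-\mu_b(F_N)|\leq C(\omega)\,o\,\tau^{-3/8-\alpha}\ve^{1/2}\leq C'(\omega)\,N\,r_N^{0.075}.$$
Integrate against $\varphi_\ve(b-a)\dd b$, and use the fact that $\chi=1$ on $F_N$. We get $\sup_a\mu_a(F_N)\leq W_N+C'(\omega)Nr_N^{0.075}$, which completes the proof.
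\end{proof}

Call $y\in\m$ \emph{regular} if, for every $R>0$, there is a neighborhood of $y$ on which all the functions $D(z,\cdot)-D(z',\cdot)$, for $z,z'\notin B(y,R)$, are constant. Let $\overline\mu_a$ be the image of $\mu_a$ under $\p$. It is supported on $S_a:=S(x_*,a-\G)=\p(\{Z=a\})$.

\begin{proposition}
\label{typical}
$\N_0$ a.e., for every $a\in\R$, we have $\overline\mu_a=\kappa\,\HH(\cdot\cap S_a)$, and $\overline\mu_a$-almost every point is regular.
\end{proposition}

\begin{proof}
Write $\Delta(\p(s))=\limsup_{r\to0}M_r(s)/h(r)$. We apply Lemma \ref{transfer} three times. Each time we only consider times such that $1/H<\zeta_s<H$. Letting $H\to\infty$ covers all times but $0$ and $\sigma$, which are negligible. The constants $c$ below range over a countable set, so the exceptional null set does not depend on $a$.

\emph{The inequality $\overline\mu_a\leq\kappa\HH(\cdot\cap S_a)$.} Let $c>\kappa$, and use the property in Lemma \ref{scales}.1 with $w_N=1$. If $\Delta(\p(s))>c$, Lemma \ref{stable} shows that $s\in F_N$ for infinitely many $N$. By the Borel--Cantelli lemma, for every $a$, we have $\Delta\leq\kappa$, $\overline\mu_a$ a.e. In particular $\overline\mu_a$ has no atoms.

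For a Borel set $E\subset S_a$, let $E_\delta$ be the set of its points where $M_r\leq c\,h(r)$ for all $r\leq\delta$. A closed set $A$ of diameter at most $\delta$ that meets $E_\delta$ satisfies $\overline\mu_a(A)\leq c\,h(\diam A)$. Hence $\overline\mu_a(E_\delta)\leq c\,\HH(E)$. Let $\delta\downarrow0$ and $c\downarrow\kappa$.

\emph{The reverse inequality.} Let $0<c<\kappa$, and use the property in Lemma \ref{scales}.2. Take $w_N=N^5$ for the integers given by that lemma, and $w_N=0$ otherwise. If $\Delta(\p(s))<c$, Lemma \ref{stable} shows that $s\in F_N$ for all large $N$. By \eqref{Dbound} and \eqref{count}, the set $\p(F_N\cap\{Z=a\})$ has a cover by sets of diameter at most $2o$, with total weight at most
$$\frac{2o}\tau\,h(2o)\,\sup_b\mu_b(F_N)\leq CN^5\sup_b\mu_b(F_N).$$
This tends to $0$ along the chosen integers. So $\p(\bigcap_{N\geq n}F_N\cap\{Z=a\})$ is $\HH$-null for every $n$. Letting $c\uparrow\kappa$, we get $\HH(S_a\cap\{\Delta<\kappa\})=0$ for every $a$.

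Now let $E\subset S_a\cap\{\Delta\geq\kappa\}$, and let $U\supset E$ be open. The closed sets $A\subset U$ such that $\diam A\leq\delta$ and $\overline\mu_a(A)>c\,h(\diam A)$ form a fine cover of $E$. Vitali's lemma \cite[2.8.6]{Fed} provides disjoint sets $A_1,A_2,\ldots$ in this family with the following property: for every $n$, the set $E$ is covered by $A_1,\ldots,A_n$ and by sets of diameter at most $5\diam A_i$, $i>n$. We have $c\sum h(\diam A_i)\leq\overline\mu_a(U)$ and $h(5r)\leq125\,h(r)$. Letting $n\to\infty$ and $\delta\to0$ gives $c\,\HH(E)\leq\overline\mu_a(U)$. We conclude by outer regularity, letting $c\uparrow\kappa$.

\emph{Regular points.} Say that $s$ is $N$-confluent if there is $w$ with $D(s,w)\leq R_N$ such that
$$D(u,v)=D(u,w)+D(w,v)\quad\hbox{whenever }D(s,u)\leq2r_N\hbox{ and }D(s,v)=R_N.$$
Since the space is geodesic, for large $N$ this equality extends to all $v$ with $D(s,v)\geq R_N$. We use the $N$-local property of not being $N$-confluent. By (S4), (T2) and scaling, $p_N\to0$, because $r_N/R_N\to0$. Take $w_N=1$ along a subsequence on which $p_N$ is summable, and $w_N=0$ otherwise.

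If $\p(s)$ is not regular, then, for all large $N$, no time within $D$-distance $r_N$ of $s$ is $N$-confluent. By \eqref{osc}, $s\in F_N$ for all large $N$. By Lemma \ref{transfer}, the set of such times is $\mu_a$-null for every $a$.
\end{proof}

\section{The Hausdorff measure of general spheres}
\label{sec:general}

We set $\A_{z,r}=0$ for $r\leq0$. A point $z\in\m$ is called \emph{good} if the following conditions hold.
\begin{itemize}
\item[(G1)] The measures $\A_{z,r}$ are finite and weakly continuous in $r\in\R$, and $\int\A_{z,r}\,\dd r=\Vol$.
\item[(G2)] For every $r$, $\A_{z,r}$-almost every point is regular.
\item[(G3)] If $y$ is an interior point of a geodesic from $z$, there is a unique geodesic from $z$ to $y$, and $y$ belongs to the support of $\A_{z,D(z,y)}$.
\end{itemize}

\begin{lemma}
\label{good}
$\N_0$ a.e., good points are dense in $\m$.
\end{lemma}

\begin{proof}
Being good is a property of the pointed metric measure space. Since $x_*$ is a $\Vol$-typical point, it suffices to show that $x_*$ is good. Conditions (G1) and (G2) follow from Lemma \ref{loctime} and Proposition \ref{typical}. The uniqueness in (G3) is part of (S2).

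Let $y$ be an interior point of a geodesic to $x_*$, and let $a$ be its label. By (S2) and symmetry, we may assume that $y=\p(u)$, where $u=\inf\{v\geq s:Z_v<a\}$ for some $s<s_*$ with $Z_s>a$. Then $u$ is a one-sided local minimum of $Z$. By (S3), $\zeta$ takes values below $\zeta_u$ arbitrarily close to $u$ on both sides. So $u$ is interior to arbitrarily short excursion intervals of $\zeta$ above rational heights.

There are countably many excursions above rational heights. Their root labels are a.e.\ distinct, and each satisfies the analog of \eqref{positive}, by the Markov property. Those containing $u$ have labels on both sides of $a$, since $Z$ is constant on no interval. At most one has root label $a$, and all the others have positive $\mu_a$-measure. Hence $y$ is in the support of $\overline\mu_a$.
\end{proof}

By (S5) and the Arzel\`a--Ascoli theorem, we have the following stability property.
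\begin{itemize}
\item[(C)] Suppose that every geodesic from $x$ to $y$ meets a finite set $P\subset\m\setminus\{x,y\}$. Then so does every geodesic from $x'$ to $y'$, provided $x'$ and $y'$ are close enough to $x$ and $y$.
\end{itemize}

\begin{lemma}
\label{localmin}
$\N_0$ a.e., the following holds for all $K\in\mathcal K$ and $y\notin K$. There are an open neighborhood $U$ of $y$ disjoint from $K$, points $m_1,\ldots,m_k\notin U$ and good points $z_1,\ldots,z_k\notin U$ such that, for all $y'\in U$ and all $K'$ close enough to $K$,
$$D(K',y')=\min_i\big(D(K',m_i)+D(m_i,y')\big),\qquad D(m_i,y')=D(z_i,y')-D(z_i,m_i).$$
\end{lemma}

\begin{proof}
Fix $x\in K$, and let $\gamma_1,\ldots,\gamma_n$ be the geodesics from $x$ to $y$, parametrized by length. The closed sets $\{t:\gamma_i(t)=\gamma_j(t)\}$ have nowhere dense boundaries. We can thus find $0<t_1<t_2<D(x,y)$ such that $\gamma_i(t_1)=\gamma_j(t_1)$ implies $\gamma_i(t_2)=\gamma_j(t_2)$. Put $m_i=\gamma_i(t_2)$.

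A geodesic from $\gamma_i(t_1)$ to $y$ is the final part of some $\gamma_j$, so it contains $m_i$. By (C) and Lemma \ref{good}, there is a good point $z_i$ near $\gamma_i(t_1)$ such that all geodesics from $z_i$ to a neighborhood of $y$ contain $m_i$. This gives the second formula. By (C) again, every geodesic from a neighborhood of $x$ to a neighborhood of $y$ contains some $m_i$.

Cover $K$ by finitely many of these neighborhoods of points $x$, and collect the corresponding points $m_i$ and $z_i$. The neighborhoods also cover $K'$ when $K'$ is close to $K$. If $U$ is small enough, a shortest path from $K'$ to $y'\in U$ therefore contains some $m_i$. This gives the first formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Parts 1 and 2.} Fix $K$ and $y\notin K$, and use Lemma \ref{localmin}. The functions $c_i(K')=D(K',m_i)-D(z_i,m_i)$ are continuous. For $K'$ close to $K$, we have $D(K',\cdot)=\min_i(c_i(K')+D(z_i,\cdot))$ on $U$. Hence
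\begin{equation}
\label{domin}
\A_{K',r}\leq\sum_{i=1}^k\A_{z_i,r-c_i(K')}\quad\hbox{on }U.
\end{equation}
Let $O$ be the open set of points of $U$ near which all the functions $D(z_i,\cdot)-D(z_1,\cdot)$ are constant. It contains every regular point of $U$. By (G2), the set $U\setminus O$ is null for all the measures $\A_{z_i,r}$. It is then null for $\Vol$ by (G1), and for $\A_{K',r}$ by \eqref{domin}.

Each point of $O$ has a neighborhood on which $D(K',\cdot)=D(z_1,\cdot)+c(K')$, with $c$ continuous. On this neighborhood, $\A_{K',r}=\A_{z_1,r-c(K')}$. Using (G1) and a partition of unity, we obtain the following for every continuous $f\geq0$ with compact support in $O$:
\begin{equation}
\label{localconcl}
(K',r)\mapsto\A_{K',r}(f)\ \hbox{ is continuous},\qquad\int_0^\infty\A_{K,r}(f)\,\dd r=\Vol(f).
\end{equation}

Now let $f\geq0$ be continuous with compact support in $U$. Take continuous functions $g_n\geq0$ with compact support in $O$, increasing to $\one_O$. The continuous functions $r\mapsto\A_{z_i,r}(f-fg_n)$ vanish outside a fixed compact set and decrease to $0$. By Dini's theorem, they converge uniformly. By \eqref{domin}, $\A_{K',r}(fg_n)$ converges uniformly to $\A_{K',r}(f)$. So \eqref{localconcl} holds for $f$, the integral formula being extended by monotone convergence.

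Countably many sets $U$ cover $\m\setminus K$, which proves part 2. For $r>0$, finitely many of them cover the compact set $\{D(K,\cdot)\geq r/2\}$. This set contains $S(K',r')$ when $(K',r')$ is close to $(K,r)$. Part 1 follows by another partition of unity.

\emph{Part 3.} Let $\Omega$ be a connected component of the nonempty open set $\{D(K,\cdot)>r\}$. Its boundary is a nonempty subset of $S(K,r)$. It has no isolated point: a small punctured disk around a boundary point is connected, and meets both $\Omega$ and $\{D(K,\cdot)<r\}$. Apply Lemma \ref{localmin} at a point of $\partial\Omega$, and put $\phi_i=D(K,m_i)+D(m_i,\cdot)$. Then $D(K,\cdot)\leq\phi_i$ everywhere, and $D(K,\cdot)=\min_i\phi_i$ on $U$.

Let $P$ be the set of points of $U\cap\partial\Omega$ that lie on a shortest path from $K$ to a point of $\Omega$. If $w\in\Omega$ is near $\partial\Omega$, a shortest path from $K$ to $w$ crosses $\partial\Omega$ near $w$. So $P$ is dense in $U\cap\partial\Omega$, and is therefore infinite.

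Say that $i$ is active at $y\in P$ if $\phi_i(y)=r$. In that case, let $y'\in U$ be slightly beyond $y$ on a shortest path as above. Then $\phi_i(y')\geq D(K,y')=\phi_i(y)+D(y,y')$, which shows that $y$ is an interior point of a geodesic from $z_i$. By (G3), the geodesic from $z_i$ to $y$ is unique. It contains $m_i$, so there is also a unique geodesic $\gamma_{i,y}$ from $m_i$ to $y$. Along $\gamma_{i,y}$ we have $D(K,\cdot)=\phi_i$.

We claim that, for some $y\in P$, the geodesics $\gamma_{i,y}$ and $\gamma_{j,y}$ share a point other than $y$ for all active $i$ and $j$. Suppose not. Then there are indices $i,j$ and distinct points $y_1,y_2,y_3\in P$, at which both indices are active, such that $\gamma_{i,y_l}\cap\gamma_{j,y_l}=\{y_l\}$ for each $l$. Let
$$\Gamma_i=\bigcup_{l=1}^3\big(\gamma_{i,y_l}\setminus\{y_l\}\big),$$
and define $\Gamma_j$ in the same way. These sets are path-connected and lie in $\{D(K,\cdot)<r\}$.

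They are also disjoint. Indeed, if $w\in\Gamma_j$ lies on $\gamma_{i,y_l}$, then
$$\phi_j(w)+D(w,y_l)=D(K,w)+D(w,y_l)=r=\phi_j(y_l).$$
By uniqueness, $w$ lies on $\gamma_{j,y_l}$. This forces $w=y_l$, which is impossible since $D(K,w)<r$.

Thus $\Gamma_i$, $\Gamma_j$ and $\Omega$ are disjoint path-connected sets, and each is joined by arcs to $y_1$, $y_2$ and $y_3$. They yield an embedding of the complete bipartite graph $K_{3,3}$ in $\m$. This contradicts (S1), and the claim is proved.

Take $y$ as in the claim. If $i$ and $j$ are active, $\gamma_{i,y}$ and $\gamma_{j,y}$ share a final segment, by uniqueness. Applying (C) to an interior point of this segment shows that $\phi_i=\phi_j$ near $y$. Hence $D(K,\cdot)=\phi_i$ near $y$, and $S(K,r)$ coincides near $y$ with $S(z_i,D(z_i,y))$. By (G3), $\A_{K,r}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainplane}]
In the Brownian plane, let $R_*$ be the supremum of the numbers $R$ with the following property: parts 1 and 3 of Theorem \ref{main} hold for $K\subset B(\rho,R)$ and $r<R$, and part 2 holds for such $K$ and for $E\subset\{0<D(K,\cdot)<R\}$. For small $R$, these statements involve only the distances and the volume in a small ball around $\rho$. By (T2), (L) and Theorem \ref{main}, we have $R_*>0$ a.s. The law of $R_*$ is invariant under multiplication by positive constants, so $R_*=\infty$ a.s.

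Finally, take $K=\{\rho\}$. Both $L^\infty_r$ and $\kappa\,\HH(S(\rho,r))$ are continuous densities on $(0,\infty)$ for the image of $\Vol$ under $D(\rho,\cdot)$. They therefore agree for every $r>0$.
\end{proof}

\end{document}
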